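\documentclass[11pt,reqno]{amsart}
\usepackage{geometry,amssymb,amsmath,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\z}{\mathfrak z}
\newcommand{\mc}{\mathcal}
\newcommand{\on}{\operatorname}
\newcommand{\vac}{\mathbf 1}
\newcommand{\bV}{\mathbf V}
\newcommand{\bW}{\mathbf W}
\newcommand{\bB}{\mathbf B}
\newcommand{\bD}{\mathbf D}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\tX}{\widetilde X}
\newcommand{\tU}{\widetilde{\mc U}}

\begin{document}

\title{Global Sections of Chiralized Quiver Varieties}
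\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coman, Shim, Yamazaki and Zhou attach two vertex superalgebras to a Nakajima quiver variety: a BRST reduction of free fields, and the global sections of a sheaf of $\hbar$-adic vertex superalgebras on the extended quiver variety. We compare them for an arbitrary quiver. We prove that the BRST cohomology is concentrated in degree zero and always embeds in the algebra of global sections. The embedding is an isomorphism if and only if the zero fiber of the moment map contains a simple representation. In particular, it is an isomorphism of simple vertex superalgebras for every Dynkin quiver, while for an extended Dynkin quiver it is an isomorphism exactly when the level is at least two. The isomorphism is a special case of a theorem on chiral Hamiltonian reduction by reductive groups, which we prove by comparing two opposite stability conditions.
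\end{abstract}
\maketitle

\section{Introduction}
A Hamiltonian reduction can be quantized globally, by reducing an algebra, or locally, by reducing a sheaf on the stable locus and taking global sections. The first construction is explicit, while the second gives access to geometry and to free field realizations. For vertex algebras the two are hard to compare, because the classical limit involves arc spaces of the singular fibers of a moment map. In this paper, we carry out the comparison for Nakajima quiver varieties, with no hypothesis on these singularities.

Let $Q$ be a quiver, possibly with loops and multiple edges, with Cartan matrix $\mathsf C$. Let $\bv,\bw$ be dimension vectors such that
\begin{equation}\label{eq:balance}
\mathbf u:=\bw-\mathsf C\bv\ \text{ has nonnegative entries},
\end{equation}
and suppose that the quiver variety is nonempty. Coman, Shim, Yamazaki and Zhou \cite{CSYZ1,CSYZ2} consider the $\beta\gamma$ system on the representation space of the framed double of $Q$. They cancel its gauge anomaly by $bc$ systems with multiplicities $\mathbf u$ and a Heisenberg algebra. The BRST reduction of these free fields is a vertex superalgebra $\bV$, closely related to the boundary vertex algebra of the three-dimensional $\mc N=4$ quiver gauge theory \cite{CG}. Performing the reduction microlocally, as in \cite{AKMa,Kuw,AKMo}, gives a sheaf $\mc D$ on the extended quiver variety $\tX$, a smooth family of deformations of the quiver variety. Its global sections define a second algebra $\bD$, and there is a natural homomorphism
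\begin{equation}\label{eq:intro-map}
\bV\longrightarrow\bD.
\end{equation}

It is shown in \cite{CSYZ2} that the BRST cohomology vanishes in negative degrees if the extended moment map is flat on all jet schemes. It is also shown there that \eqref{eq:intro-map} is injective if the extended moment map is flat and its zero fiber is reduced and irreducible with rational singularities. These hypotheses are verified for particular families of quivers, confirming a conjecture of \cite{CSYZ1}. The general case, the positive degrees, and the surjectivity of \eqref{eq:intro-map} are not covered by these results.

Our first main result removes the hypotheses. For all quiver data as above, the BRST cohomology vanishes in every nonzero degree and \eqref{eq:intro-map} is injective. Moreover, $\bV$ is simple exactly when the Cartan matrix of the support of $\bv$ is nondegenerate (Theorems~\ref{th:vanishing} and \ref{th:quiver}).

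Our second main result determines the image. Let $\mu$ be the moment map. We prove that
\begin{equation}\label{eq:intro-criterion}
\bV\xrightarrow{\ \sim\ }\bD
\quad\Longleftrightarrow\quad
\mu^{-1}(0)\text{ contains a simple representation}
\end{equation}
(Theorem~\ref{th:quiver}). By a theorem of Crawley-Boevey \cite{CB}, this condition can be read off from the framed quiver: it fails only in the presence of a bridge of one of two explicit types. It always holds for Dynkin quivers. For extended Dynkin quivers it fails exactly at level one (Corollary~\ref{cor:ADE}).

The implication from right to left holds for any connected reductive group $G$ and any symplectic representation, under a codimension hypothesis (Theorem~\ref{th:global-sections}). We first reduce by $[G,G]$ only, so that the abelianization of $G$ survives as a symmetry. Serre's theorem then shows that the cokernel of restriction vanishes far out along a ray of weights determined by the stability parameter $\theta$. Under the codimension hypothesis, the sections for $\theta$ and $-\theta$ coincide, so the cokernel also vanishes far out along a second ray. The two rays contain fields with nonzero full contraction, and the Borcherds identity forces the cokernel to be zero. The result is a chiral analogue of the principle that quantization commutes with reduction \cite{Tel}.

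Isomorphisms of this kind were previously known for tori, by Kuwabara \cite{Kuw} and Arakawa, Ferrari and M\"oller \cite{AFM}. Arakawa, Dai and Song \cite{ADS} proved one for chiral differential operators on $\mc U/G$, where $\mc U$ is a sufficiently large set of closed free orbits in a Lagrangian subrepresentation. Their proof localizes at invariant functions on that subrepresentation, and such functions need not exist for a quiver. We use two of their techniques: the annihilation argument of \cite[Lemma 4.1]{ADS}, and the lifting of invariants by harmonic polynomials in \cite[Section 5]{ADS}.

\medskip
The paper is organized as follows. Section~\ref{sec:setting} recalls the global and local reductions. Section~\ref{sec:vanishing} proves vanishing, simplicity and injectivity. Section~\ref{sec:global} proves the global-sections theorem for reductive groups. Section~\ref{sec:quiver} treats quivers and constructs the additional sections in the exceptional cases.

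\medskip
We work over $\C$, and vertex algebra means vertex superalgebra.

\section{Free fields and BRST reduction}\label{sec:setting}

\subsection{The geometric setting}
Let $G\neq1$ be a connected reductive group. Put $G'=[G,G]$ and $T=G/G'$, and write $\g=\g'\oplus\z$, with $\z$ the center. Let $M$ be a symplectic $G$-module with moment map $\mu$, and let $U$ be a $G$-module; both are finite-dimensional. Set
\[
\kappa(\xi,\eta)=-\tfrac12\on{tr}_M(\xi\eta)+\on{tr}_U(\xi\eta),
\qquad N=\mu^{-1}(\z^*).
\]
Thus $N$ is the zero fiber of the moment map of $G'$. For a character $\theta$ of $G$, let $M^\theta$ be the $\theta$-semistable locus and $N^\theta=N\cap M^\theta$. We assume throughout:
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} the restriction of $-\kappa$ to $\g'$ is the Killing form;
\item\label{A2} $G$ acts freely on $M^\theta$, and $N^\theta$ is nonempty and connected.
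\end{enumerate}
Let $N^\circ\subset N$ be the open set of points whose $G'$-orbit is closed and free. It contains $N^\theta$. Indeed, if $f$ is a semi-invariant of weight $k\theta$, $k>0$, then every $G'$-orbit in $M_f$ is free, hence closed in $M_f$, and it lies in a level set of $f$. We obtain smooth varieties
\[
Y=N^\circ/G',\qquad Y^\theta=N^\theta/G'\subset Y,\qquad \tX=N^\theta/G.
\]
The map $Y^\theta\to\tX$ is a principal $T$-bundle, and $\mu$ induces a smooth map $\tX\to\z^*$.

\subsection{The BRST complexes}
Put $F=U\oplus U^*$ and $\mathbb M=M\oplus\Pi F$, a symplectic superspace. Let $\mc A$ be the $\beta\gamma bc$ system generated by the linear functions $\phi$ on $\mathbb M$, with
\[
\phi(z)\phi'(w)\sim\frac{\{\phi,\phi'\}}{z-w}.
\]
We give every $\phi$ conformal weight $\frac12$. The moment map of $\mathbb M$ defines primary currents $J^\xi$, $\xi\in\g$, of level $\kappa$. Let $\pi$ be the Heisenberg vertex algebra generated by $h^\xi$, $\xi\in\z$, of level $-\kappa|_\z$; this form may be degenerate. Set $h^\xi=0$ for $\xi\in\g'$. By \ref{A1}, the level of the currents $J^\xi-h^\xi$ is minus the Killing form of $\g$.

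Let $SF(\g)$ be the subalgebra of the ghost system generated by $b$ and $\partial c$. The relative BRST complexes \cite{FGZ} for $G$ and $G'$ are
\[
C=(\mc A\otimes\pi\otimes SF(\g))^G,\qquad
C'=(\mc A\otimes SF(\g'))^{G'}.
\]
We write
\[
\bV=H^0(C),\qquad \bW=H^0(C').
\]
Both complexes are $\frac12\Z_{\geq0}$-graded by conformal weight, with finite-dimensional pieces and with weight zero spanned by $\vac$. The complex $C'$ has a closed conformal vector, and so does $C$ if $\kappa|_\z$ is nondegenerate. The torus $T$ acts on $\bW$. An element has \emph{weight} $(\Delta,\chi)$ if its conformal weight is $\Delta$ and its $T$-weight is $\chi$. The currents $J^\xi$, $\xi\in\z$, belong to $\bW$ and define an action of $\z[t]$.

\subsection{Microlocalization}
Multiply the defining operator products of $\mc A$ and of the ghosts by $\hbar$, and those of $\pi$ by $\hbar^2$. The resulting complexes $C_\hbar,C'_\hbar$ have an additional grading, the \emph{conical degree}, given by
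\[
\deg\phi=1,\qquad \deg h=\deg b=\deg\hbar=2,\qquad\deg c=0,
\]
and preserved by $\partial$. The differential is the BRST charge divided by $\hbar$, and has conical degree zero. Since $\hbar-1$ is injective on graded modules, $H^\bullet(C)=H^\bullet(C_\hbar)/(\hbar-1)$, and likewise for $C'$.

By Wick's formula, all products are given by bidifferential operators at each order in $\hbar$. They therefore extend to the $\hbar$-adic completions over affine opens $\tU\subset M$ \cite{AKMa}. If $\tU$ is stable under the relevant group, we obtain complexes $C'_\hbar(\tU)$ and $C_\hbar(\tU)$; in the latter, the Heisenberg factor is taken over all of $\z^*$.

Let $\mathbb Y$ be the supervariety with underlying variety $Y$ obtained by Hamiltonian reduction of $\mathbb M$ by $G'$. Let $\mc J$ be the structure sheaf of its arc space, regarded as a sheaf on $Y$. Let $\mc J_{\tX}$ be the corresponding sheaf for the quotient of $\mathbb Y|_{Y^\theta}$ by $T$. We use the standard local description of the reduction; see \cite{AKMa}, \cite[Section 4]{AKMo} and \cite[Section 5]{CSYZ2}.

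\begin{proposition}\label{prop:local}
There are sheaves $\mc W$ on $Y$ and $\mc D$ on $\tX$ of $\hbar$-torsion-free, complete $\hbar$-adic vertex algebras, with $\mc W/\hbar=\mc J$ and $\mc D/\hbar=\mc J_{\tX}$, such that
\[
H^i(C'_\hbar(\tU))=\delta_{i,0}\,\mc W\bigl((\tU\cap N)/G'\bigr),\qquad
H^i(C_\hbar(\tU))=\delta_{i,0}\,\mc D\bigl((\tU\cap N)/G\bigr).
\]
In the first formula $\tU$ is a $G'$-saturated affine open on which $G'$ acts freely. In the second it is a $G$-stable affine open subset of $M^\theta$.
\end{proposition}
We recall the reason. On the free locus the moment map is smooth, so its components and their derivatives form a regular sequence. The arc space of its zero fiber is a torsor under the arc group. Thus modulo $\hbar$ the cohomology is the ring of functions on the arc space of the quotient, and this lifts by completeness.

Following \cite{CSYZ2}, set
\[
\bD=\Gamma(\tX,\mc D)_{\mathrm{fin}}/(\hbar-1),
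\]
where the subscript denotes the span of the sections homogeneous for the conical degree. Let $\bD_{\mathrm{gr}}\subset\bD$ be the span of the elements homogeneous for the conformal weight. Similarly, let $\bB^\theta$ be the span of the sections of $\mc W$ over $Y^\theta$ that are homogeneous for both the conical degree and the weight, modulo $\hbar-1$. Restriction gives maps
\[
\bV\longrightarrow\bD_{\mathrm{gr}}\subset\bD,\qquad \bW\longrightarrow\bB^\theta,
\]
which preserve all $n$-th products.

\subsection{Symbols}\label{sub:symbols}
Write $\mc J=\bigoplus_{j\geq0}\mc J^j$, where $j$ counts derivatives. A section of $\mc J^j$ of conical degree $e$ has conformal weight $j+e/2$. Let $\mc F$ be the vector bundle on $Y$ associated with $F\cong F^*$. Filtering by the odd ideal and by the number of differentiated coordinates gives a finite equivariant filtration of $\mc J^j$. Its associated graded is the part with $j$ derivatives of
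\begin{equation}\label{eq:gr-jets}
\bigotimes_{n\geq1}\on{Sym}(\Omega_Y)\otimes\bigotimes_{n\geq0}{\textstyle\bigwedge}\mc F,
\end{equation}
where the $n$-th factors record $n$-th derivatives. In particular, these sheaves are locally free. Hence sections of $\mc W/\hbar^k$, and so of $\mc W$, extend uniquely across closed subsets of codimension at least two.

A nonzero element $m\in\bB^\theta$ of weight $(\Delta,\chi)$ has a unique homogeneous representative that is not divisible by $\hbar$. Its reduction modulo $\hbar$ is the \emph{symbol} of $m$. It is a nonzero section of $\mc J^j$ for some $j=j(m)$. If $m\neq m'$ have the same symbol, then
\begin{equation}\label{eq:symbol-step}
j(m-m')>j(m).
\end{equation}

\section{BRST vanishing and injectivity}\label{sec:vanishing}

\subsection{Self-duality}
The following argument rests on the Poincar\'e duality of relative semi-infinite cohomology, which goes back to \cite{FGZ}; see \cite{BG} for a refinement in the graded-unitary setting.

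\begin{lemma}\label{lem:simple}
The full cohomology $H^\bullet(C')$ is a simple vertex algebra. If $\kappa|_\z$ is nondegenerate, so is $H^\bullet(C)$.
\end{lemma}
\begin{proof}
For $a,a'\in\mc A\otimes SF(\g')$ of conformal weight $\Delta$, define
\begin{equation}\label{eq:form}
\langle a,a'\rangle\vac=\sum_{r\geq0}\frac1{r!}(L_1^ra)_{(2\Delta-r-1)}a'.
\end{equation}
Up to a nonzero factor depending on $\Delta$, this is the invariant bilinear form \cite{Li}, which here is the usual nondegenerate pairing on a Fock space. It is $G'$-invariant, so its restriction to $C'_\Delta$ is nondegenerate.

The differential $d$ is a derivation, commutes with $L_1$, and kills $\vac$. Applying it to \eqref{eq:form} gives $\langle da,a'\rangle=\pm\langle a,da'\rangle$. Since $C'_\Delta$ is finite-dimensional, the form descends to a nondegenerate form on its cohomology, again given by \eqref{eq:form}. A nonzero ideal of $H^\bullet(C')$ is stable under $L_0$, so it contains a nonzero homogeneous element $a'$. Choosing $a$ with $\langle a,a'\rangle\neq0$ shows that it contains $\vac$.

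If $\kappa|_\z$ is nondegenerate, the pairing on $\pi$ is nondegenerate, and the same proof applies to $C$.
\end{proof}

\begin{proposition}\label{prop:W}
We have $H^i(C')=0$ for $i\neq0$. The vertex algebra $\bW$ is simple, and $\bW\to\bB^\theta$ is injective.
\end{proposition}
\begin{proof}
Choose a homogeneous semi-invariant $f$ of weight $k\theta$, $k>0$, with $N_f\neq\varnothing$. Restriction gives a map
\[
H^\bullet(C')\longrightarrow H^\bullet(C'_\hbar(M_f))_{\mathrm{fin}}/(\hbar-1)
\]
preserving all products, so its kernel is an ideal. By Proposition~\ref{prop:local}, the target lies in cohomological degree zero and the image of $\vac$ is nonzero. The map is therefore injective by Lemma~\ref{lem:simple}. In degree zero it factors through $\bB^\theta$.
\end{proof}

\subsection{Reduction by the center}
\begin{lemma}\label{lem:center}
We have $H^i(\z[t],\z;\bW)=0$ for $i>0$. There are compatible linear isomorphisms
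\[
H^i(C)\cong\delta_{i,0}\,\bW^{\z[t]},\qquad \bD_{\mathrm{gr}}\cong(\bB^\theta)^{\z[t]}.
\]
\end{lemma}
\begin{proof}
For $\eta\in\z$, let $K^\eta$ be the $\beta\gamma$ part of $J^\eta$. It commutes with the $\g'$-currents, so it belongs to $\bW$. For $\xi\in\z$ and $n,n'>0$,
\[
[J^\xi_{(n)},K^\eta_{(-n')}]=-\tfrac n2\delta_{n,n'}\on{tr}_M(\xi\eta).
\]
This pairing on $\z$ is nondegenerate, because the center of $G$ acts faithfully on $M$. The modes $J^\xi_{(n)}$, $n>0$, are locally nilpotent. Hence $\bW^T\cong\bW^{\z[t]}\otimes\C[K_{(-n)}\mid n>0]$, with these modes acting as partial derivatives. The first assertion follows from the Poincar\'e lemma.

Now write $C=(C'\otimes\pi\otimes SF(\z))^T$. Let $b_{-n},c_{-n}$, $n>0$, be the creation operators of $SF(\z)$. The images of the operators $b_{-n}$ and $[d,b_{-n}]=(J-h)_{(-n)}$ span a subcomplex. The space $C'\otimes\pi$ is free over the commuting operators $(J-h)_{(-n)}$, with $C'\otimes\vac$ as a space of generators. Thus the subcomplex is acyclic, by exactness of the Koszul complex. The quotient is $(C')^T\otimes\bigwedge(c_{-n})$, the standard complex of $(\z[t],\z)$ with coefficients in $C'$. Its conformal weight spaces are finite-dimensional, so Proposition~\ref{prop:W} gives
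\[
H^i(C)\cong H^i(\z[t],\z;\bW)=\delta_{i,0}\bW^{\z[t]}.
\]
This isomorphism is induced by the chain map $\iota\colon C\to C'$ that also sets $c_{-n}=0$.

The same formula defines $\iota\colon C_\hbar(\tU)\to C'_\hbar(\tU)$ for $G$-stable affine opens $\tU\subset M^\theta$. The coefficient of $c_{-n}$ in the cocycle equation shows that $\iota$ sends $\mc D$ into the sections of $\mc W$ killed by the operators $\hbar^{-1}J^\xi_{(n)}$, for $\xi\in\z$ and $n\geq0$. Modulo $\hbar$, it is the inclusion of $\mc J_{\tX}$ as the $\z[t]$-invariants of $\mc J$. Successive approximation in $\hbar$ shows that $\iota$ identifies $\mc D$ with the $\z[t]$-invariants of $\mc W$. Taking homogeneous global sections gives the last isomorphism.
\end{proof}

\begin{theorem}\label{th:vanishing}
Assume \ref{A1} and \ref{A2}. Then $H^i(C)=0$ for $i\neq0$, and $\bV\to\bD$ is injective. The vertex algebra $\bV$ is simple if and only if $\kappa|_\z$ is nondegenerate.
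\end{theorem}
\begin{proof}
Vanishing and injectivity follow from Proposition~\ref{prop:W} and Lemma~\ref{lem:center}. If $\kappa|_\z$ is nondegenerate, apply Lemma~\ref{lem:simple}. Otherwise, take $\xi\neq0$ in its kernel. Then $h^\xi$ is a central cocycle, and $\iota(h^\xi)=J^\xi$ is nonzero in $\bW$ because it pairs nontrivially with some $K^\eta$. A nonzero central element of conformal weight one generates a proper ideal.
\end{proof}

\begin{remark}
Suppose that the fermions alone cancel the anomaly of $G$, and that $\mu^{-1}(0)$ meets $M^\theta$. One may then omit $\pi$, as in \cite{CG,AKMo,AFM}. The proof of Proposition~\ref{prop:W} gives vanishing, simplicity and injectivity for that reduction as well. We do not treat surjectivity for this variant, whose sheaf lives on the central fiber of $\tX$.
\end{remark}

\section{The global-sections isomorphism}\label{sec:global}

\subsection{Harmonic lifts}
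Choose a maximal compact subgroup $G_c\subset G$ and a $G_c$-invariant Hermitian form on $M$ compatible with the symplectic form. Let $\mathsf j$ be the associated quaternionic structure. For $p\in\mc O(M)$, put $\bar p(x)=\overline{p(\mathsf jx)}$. This operation preserves the ideal $I$ generated by the moment map of $G'$ and changes the sign of the weight of a semi-invariant. Thus $\mathsf j$ preserves $N$ and $N^\circ$, and exchanges $N^\theta$ with $N^{-\theta}$. In particular, \ref{A2} also holds for $-\theta$.

Identify $\mc O(M)$ and $\mc O(M)\otimes F^*$ with subspaces of $\mc A$ by applying the modes $\phi_{(-1)}$ to $\vac$. Let $\mc H\subset\mc O(M)$ be the joint kernel of the modes $J^\xi_{(1)}$, $\xi\in\g'$. The next lemma adapts an argument of \cite[Section 5]{ADS}.

\begin{lemma}\label{lem:harmonic}
We have $\mc O(M)=\mc H\oplus I$ and $\overline{\mc H}=\mc H$. The elements of $\mc H^{G'}$ and $(\mc H\otimes F^*)^{G'}$ are cocycles in $C'$ and in $C'_\hbar$. For a nonzero $p\in\mc O(M)$, homogeneous of degree $e$, we have $\bar p_{(e-1)}p\in\C^\times\vac$.
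\end{lemma}
\begin{proof}
For $p,q$ homogeneous of degree $e$, write $p_{(e-1)}q=(p,q)\vac$. By Wick's formula, $(\,,)$ is the $e$-th symmetric power of the Poisson pairing. Therefore $(\bar p,q)$ is a definite Hermitian form, which proves the last assertion.

The mode $J^\xi_{(1)}$ is a second-order operator with constant coefficients, adjoint under $(\,,)$ to multiplication by the $\xi$-component of $\mu$. Hence $\mc H$ is the orthogonal complement of $I$. Since $\bar I=I$, the first assertion follows.

The modes $J^\xi_{(n)}$, $n\geq2$, kill $\mc O(M)$ and $\mc O(M)\otimes F^*$. The fermionic part of $J^\xi_{(1)}$ also kills both spaces. Thus the stated invariants are annihilated by $\g'[t]$, and are cocycles.
\end{proof}

Let $A$ be the image of $\mc O(N)^{G'}$ in $\mc O(Y^\theta)$. It is a domain by \ref{A2}. By Lemma~\ref{lem:harmonic}, we can choose weight vectors
\[
a_1,\dots,a_r\in\mc H^{G'},\qquad \alpha_1,\dots,\alpha_{r'}\in(\mc H\otimes F^*)^{G'}
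\]
such that the $a_i$ have positive degree and restrict to nonzero generators of $A$, and the $\alpha_i$ generate the $\mc O(N)^{G'}$-module $(\mc O(N)\otimes F^*)^{G'}$. Let $S=\bigoplus_jS^j$ be the differential subalgebra of $\Gamma(Y^\theta,\mc J)$ generated by their reductions modulo $\hbar$. Taking derivatives and normally ordered products shows that every nonzero homogeneous element of $S$ is the symbol of an element of $\bW$.

Let $R$ be the polynomial ring on $a_1,\dots,a_r$. If $f\in R$ has $T$-weight $k\theta$ with $k>0$, then $Y_f=N_f/G'$ is an affine open subset of $Y^\theta$, and these sets cover $Y^\theta$. We have
\begin{equation}\label{eq:generation}
S_f=\mc J(Y_f).
\end{equation}
Indeed, $f^{-1}$ and the $a_i,\alpha_i$ generate the ring $\mc J^0(Y_f)$ modulo the square of its odd ideal. That ideal is nilpotent, so they generate $\mc J^0(Y_f)$, and their derivatives generate $\mc J(Y_f)$.

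\subsection{An extremal grading}
Let $(\Delta_i,\chi_i)$ be the weight of $a_i$, and put
\[
s=\min\Bigl\{\sum_it_i\Delta_i\ \Bigm|\ t_i\geq0,\ \sum_it_i\chi_i=\theta\Bigr\}>0.
\]
The minimum is attained at a rational point. Replacing $\theta$ by a positive multiple, we may therefore choose a monomial $f$ in the $a_i$ of weight $(s,\theta)$. It is nonzero in $A$. By linear programming duality, there is a linear functional $\zeta$ on the rational characters of $T$ such that $\zeta(\theta)=s$ and $\zeta(\chi_i)\leq\Delta_i$ for all $i$. For an element of weight $(\Delta,\chi)$, define
\[
\ell=\Delta-\zeta(\chi).
\]
Then $\ell(a_i)\geq0$ and $\ell(f)=0$. The number $s$ depends only on the cone of weights of $A$. By conjugation, the same number is obtained for $-\theta$.

\begin{lemma}\label{lem:bound}
There is a constant $c_0$ such that $\ell(m)\geq\frac12j(m)-c_0$ for every nonzero weight vector $m\in\bB^\theta$.
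\end{lemma}
\begin{proof}
The symbol of $m$ has nonzero restriction to $Y_f$, since $Y^\theta$ is irreducible. By \eqref{eq:generation}, this restriction is a sum of monomials in $f^{-1}$, $\partial^na_i$ and $\partial^n\alpha_i$. Each odd factor occurs at most once in a monomial. Since $\ell(\partial^na_i)\geq n$ and $\ell(\partial^n\alpha_i)=n+\ell(\alpha_i)$, we may take
\[
c_0=\sum_i\sum_{n\geq0}\max\bigl(0,-\tfrac n2-\ell(\alpha_i)\bigr)<\infty.\qedhere
\]
\end{proof}

In particular, $\ell$ is bounded below on $\bB^\theta$, so $m_{(n)}m'=0$ for $n\gg0$. Thus $\bB^\theta$ is an ordinary vertex algebra, and $\bB^\theta/\bW$ is a $\bW$-module.

\begin{proposition}\label{prop:Serre}
Fix $(\Delta,\chi)$. For all sufficiently large $k$, the module $\bB^\theta/\bW$ vanishes in weight $(\Delta+ks,\chi+k\theta)$.
\end{proposition}
\begin{proof}
The ring $R_\theta=\bigoplus_{k\geq0}R_{k\theta}$ is finitely generated. For each $j$, the space $S^j$ is a finite $R$-module, so $\bigoplus_{k\geq0}S^j_{\chi+k\theta}$ is a finite graded $R_\theta$-module. By \eqref{eq:generation}, the kernel and cokernel of
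\begin{equation}\label{eq:Serre}
S^j_{\chi+k\theta}\longrightarrow\Gamma(Y^\theta,\mc J^j)_{\chi+k\theta}
\end{equation}
are the degree $k$ parts of its zeroth and first local cohomology with respect to the irrelevant ideal. By Serre's theorem, \eqref{eq:Serre} is bijective for $k\gg0$.

The value of $\ell$ on $(\Delta+ks,\chi+k\theta)$ does not depend on $k$. Lemma~\ref{lem:bound} therefore bounds $j(m)$ on all these weight spaces by one integer $j_0$. Take $k$ so large that \eqref{eq:Serre} is bijective for all $j\leq j_0$. Then every nonzero $m$ of the given weight has the same symbol as an element of $\bW$. By \eqref{eq:symbol-step}, repeated subtraction reaches zero after at most $j_0+1$ steps.
\end{proof}

\subsection{Opposite stability conditions}
We now impose a further assumption:
\begin{enumerate}[label=(A\arabic*),start=3]
\item\label{A3} the complement of $Y^\theta$ in $Y$ has codimension at least two.
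\end{enumerate}

\begin{theorem}\label{th:W=B}
Assume \ref{A1}--\ref{A3}. Then $\bW\to\bB^\theta$ is an isomorphism.
\end{theorem}
\begin{proof}
Applying $\mathsf j$ shows that \ref{A3} also holds for $-\theta$. By Section~\ref{sub:symbols}, restriction identifies the sections of $\mc W$ over $Y$, $Y^\theta$ and $Y^{-\theta}$. Thus $\bB^\theta=\bB^{-\theta}$. Let $m$ be an element of $\bB^\theta/\bW$ of weight $(\Delta,\chi)$.

Let $p_k\in\mc H^{G'}$ be the harmonic projection of the polynomial $f^k$. It is nonzero, since $f^k$ does not vanish on $N$. The elements $p_k$ and $\bar p_k$ of $\bW$ have weights $(ks,k\theta)$ and $(ks,-k\theta)$.

The vector $(p_k)_{(n)}m$ has weight $(\Delta-n-1+ks,\chi+k\theta)$. By Lemma~\ref{lem:bound}, it vanishes for all $k$ once $n>\ell(m)+c_0$. For the finitely many remaining $n\geq-1$, it vanishes for large $k$ by Proposition~\ref{prop:Serre}. The same reasoning for $-\theta$ applies to $\bar p_k$. Hence, for large $k$,
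\[
(p_k)_{(n)}m=(\bar p_k)_{(n)}m=0\qquad\text{for all }n\geq-1.
\]
We conclude as in \cite[Lemma 4.1]{ADS}. Put $p=p_k$ and $n=2ks-1$. The Borcherds identity gives
\[
(\bar p_{(n)}p)_{(-1)}m=\sum_{i=0}^n(-1)^i\binom ni
\bigl(\bar p_{(n-i)}p_{(i-1)}m-(-1)^np_{(n-1-i)}\bar p_{(i)}m\bigr)=0.
\]
By Lemma~\ref{lem:harmonic}, $\bar p_{(n)}p$ is a nonzero multiple of $\vac$. Therefore $m=0$.
\end{proof}

\subsection{Positivity of the conical degree}
An element of $\bD$ could a priori be an infinite sum of elements of different conformal weights. The next lemma excludes this.

\begin{lemma}\label{lem:positive}
Assume \ref{A3}. Then $\mc J$ has no nonzero section over $Y^\theta$ of negative conical degree.
\end{lemma}
\begin{proof}
By \eqref{eq:gr-jets} and \ref{A3}, it suffices to consider a section $\sigma$ of $\Omega_Y^{\otimes n}\otimes\mc F^{\otimes n'}$ over $Y$, of conical degree $e<0$.

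Put $G'_c=G'\cap G_c$. By the Kempf--Ness theorem, each point of $Y$ is represented by a zero $x$ of the hyperk\"ahler moment map of $G'_c$; see \cite{HKLR}. Nonzero quaternions preserve this zero set and commute with $G'_c$. Hence $t_1x+t_2\mathsf jx$ lies in $N^\circ$ for all $(t_1,t_2)\neq0$. This gives a $\C^\times$-equivariant map $\gamma\colon\C^2\setminus0\to Y$ through the given point.

The tangent space of $Y$ at the image of $x$ is the orthogonal complement of the quaternionic span of $\on{Lie}(G'_c)x$. This subspace of $M$ does not change when $x$ is multiplied by a quaternion. Therefore $\gamma^*\Omega_Y$ is trivial, with a basis of conical degree one. The same is true of $\gamma^*\mc F$. The coefficients of $\gamma^*\sigma$ are then regular functions on $\C^2\setminus0$ of degree $e-n-n'<0$, so they vanish. Hence $\sigma=0$.
\end{proof}

\begin{theorem}\label{th:global-sections}
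Assume \ref{A1}--\ref{A3}. Then $\bV\to\bD$ is an isomorphism.
\end{theorem}
\begin{proof}
Theorem~\ref{th:W=B} and Lemma~\ref{lem:center} give $\bV=\bD_{\mathrm{gr}}$. A global section of $\mc D$ of conical degree $e$ is an $\hbar$-adically convergent sum of its components for the conformal weight. By Lemma~\ref{lem:positive}, a nonzero component cannot be divisible by $\hbar^k$ with $2k>e$. The sum is therefore finite, and $\bD=\bD_{\mathrm{gr}}$.
\end{proof}

\subsection{An obstruction to surjectivity}
Here we assume only \ref{A1} and \ref{A2}.

\begin{lemma}\label{lem:obstruction}
Suppose that $m\in\bB^\theta\setminus\bW$ has $T$-weight $\chi$, and that $\bW$ contains a nonzero element $a$ of $T$-weight $-\chi$. Then $\bV\to\bD$ is not surjective.
\end{lemma}
\begin{proof}
Let $\bar m$ be the image of $m$ in $\bB^\theta/\bW$. By weak associativity, the set of $a'\in\bW$ with $Y(a',z)\bar m=0$ is an ideal. It does not contain $\vac$, so it is zero by Proposition~\ref{prop:W}. Hence $a_{(n)}\bar m\neq0$ for some $n$, and $(\bB^\theta/\bW)^T\neq0$.

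The conformal weights of this space are bounded below by Lemma~\ref{lem:bound}. A nonzero vector of lowest conformal weight is $\z[t]$-invariant. Since $H^1(\z[t],\z;\bW)=0$, it lifts to an element of $(\bB^\theta)^{\z[t]}=\bD_{\mathrm{gr}}$ that does not lie in $\bV$.
\end{proof}

\section{Applications to quiver varieties}\label{sec:quiver}

\subsection{The comparison theorem}
Let $Q,\bv,\bw$ satisfy \eqref{eq:balance}. Here $\mathsf C$ is twice the identity minus the adjacency matrix of the double of $Q$. Deleting vertices, we assume that all $v_i$ are positive. With $V_i=\C^{v_i}$, set
\[
G=\prod_iGL(V_i),\qquad M=T^*\on{Rep}(Q,\bv,\bw),\qquad U=\bigoplus_iV_i^{\oplus u_i}.
\]
Computing traces gives \ref{A1}, together with
\begin{equation}\label{eq:Cartan}
\kappa(\xi,\xi)=-\sum_{i,i'}\mathsf C_{ii'}v_iv_{i'}\xi_i\xi_{i'}
\qquad\text{for }\xi=(\xi_i\on{id}_{V_i})\in\z.
\end{equation}
Let $Q^{\bw}$ be obtained from $Q$ by adding a vertex $\infty$ with $w_i$ arrows to each vertex $i$. Points of $M$ are representations of the double of $Q^{\bw}$ of dimension vector $\alpha=(\bv,1)$. We write $\lambda=(\lambda_i)$ for the value of $\mu$ on $N$.

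Choose $\theta$ generic, so that $\theta\cdot\beta\neq0$ for $0<\beta\leq\bv$. Then $G$ acts freely on $M^\theta$. Our sign convention is that a point is stable if its nonzero subrepresentations supported on $Q$ have $\theta<0$, and its nonzero quotients supported on $Q$ have $\theta>0$. Assume that the quiver variety $X=(\mu^{-1}(0)\cap M^\theta)/G$ of \cite{Nak} is nonempty. It is connected \cite{CB}, and the conical action contracts $\tX$ onto a projective subvariety of $X$. Thus \ref{A2} holds. The algebras $\bV$ and $\bD$ are those denoted by $\mc V(\bv,\bw)$ and $\mathsf D^{\mathrm{ch}}(\widetilde{\mc M}(\bv,\bw))$ in \cite{CSYZ2}.

A \emph{bridge} is an arrow of $Q^{\bw}$ whose removal disconnects it. Let $K$ be the side not containing $\infty$, let $k$ be the endpoint in $K$, and let $k'$ be the other endpoint. We consider two types:
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} $\alpha_{k}=\alpha_{k'}=1$;
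\item\label{B2} $\alpha_{k'}=1$, the quiver $K$ is extended Dynkin with extending vertex $k$ and minimal imaginary root $\delta$, and $\alpha|_K=m\delta$ with $m\geq2$.
\end{enumerate}
The Jordan quiver counts as extended Dynkin.

\begin{theorem}\label{th:quiver}
The BRST cohomology vanishes in nonzero degrees, and $\bV\to\bD$ is injective. The algebra $\bV$ is simple if and only if $\det\mathsf C\neq0$. Moreover, the following are equivalent:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\bV\to\bD$ is an isomorphism;
\item $\mu^{-1}(0)$ contains a simple representation;
\item $Q^{\bw}$ has no bridge of type \ref{B1} or \ref{B2}.
\end{enumerate}
\end{theorem}
\begin{proof}
The first assertions follow from Theorem~\ref{th:vanishing} and \eqref{eq:Cartan}.

(2)$\Rightarrow$(1). By \cite[Theorem 1.2]{CB}, $\mu^{-1}(0)$ is irreducible of dimension $d=\dim M-\dim\g$, and its general point is simple. Let $Z\subset N$ be the closed cone of nonsimple representations. Its fiber over $\lambda=0$ has dimension at most $d-1$. By semicontinuity and the conical action, so do all its fibers over $\z^*$. A nonsimple representation has a subrepresentation or quotient supported on $Q$, of dimension $0<\beta\leq\bv$. Taking traces gives $\lambda\cdot\beta=0$. Thus $Z$ lies over finitely many hyperplanes, and $\dim Z\leq d+\dim\z-2$. Simple representations are stable, and $N^\circ$ has pure dimension $d+\dim\z$. This proves \ref{A3}, and Theorem~\ref{th:global-sections} applies.

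(3)$\Rightarrow$(2). The quiver $Q^{\bw}$ is connected, since stable representations exist. For its symmetric bilinear form,
\[
(\alpha,\varepsilon_i)=-u_i\leq0\quad(i\neq\infty),\qquad
(\alpha,\varepsilon_\infty)=2-\bw\cdot\bv.
\]
If $\bw\cdot\bv=1$, there is a bridge of type \ref{B1}. Hence $\alpha$ lies in the fundamental region. By \cite[Theorems 1.2 and 8.1]{CB}, such a vector is the dimension of a simple point of $\mu^{-1}(0)$, except in three cases. In the first, the whole quiver is extended Dynkin and $\alpha$ is a proper multiple of $\delta$; this is excluded by $\alpha_\infty=1$. The other two are \ref{B1} and \ref{B2}.

(1)$\Rightarrow$(3). This is proved in Propositions~\ref{prop:B1} and \ref{prop:B2} below.
\end{proof}

\begin{corollary}\label{cor:ADE}
If $Q$ is a Dynkin quiver, then $\bV\cong\bD$, and this algebra is simple. If $Q$ is extended Dynkin, then $\bV\to\bD$ is an isomorphism if and only if $\bw\cdot\delta\geq2$.
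\end{corollary}
\begin{proof}
For a bridge of type \ref{B1}, we have $0\leq\sum_{i\in K}v_iu_i=1-\bv_K^t\mathsf C\bv_K$. The last term is even, so $K$ is not Dynkin. The same is true for type \ref{B2} by definition. This proves the first assertion.

For extended Dynkin $Q$, such a bridge therefore requires $K=Q$, $\bv\in\Z\delta$ and $\bw=\varepsilon_k$ with $\delta_k=1$. Thus $\bw\cdot\delta=1$. Conversely, if $\bw\cdot\delta=1$, then $\bw$ and $\mathbf u$ are dominant weights of level one that are congruent modulo the root lattice. They are therefore equal, so $\bv\in\Z\delta$ and the framing arrow is a bridge of one of the two types.
\end{proof}

\subsection{\texorpdfstring{Bridges of type \ref{B1}}{Bridges of type (B1)}}
\begin{proposition}\label{prop:B1}
If there is a bridge of type \ref{B1}, then $\bV\to\bD$ is not surjective.
\end{proposition}
\begin{proof}
The bridge contributes two scalar coordinates to $M$. If one vanishes, the part of the representation supported on $K$ is a subrepresentation. If the other vanishes, it is a quotient. Since $\theta\cdot\bv_K\neq0$, one of the two coordinates, say $x$, is nowhere zero on $M^\theta$.

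The group $G'$ acts trivially on both coordinates, so neither occurs in its BRST differential. Hence $x\in\bW$ and $x^{-1}\in\bB^\theta$. The latter has conformal weight $-\frac12$, so it does not lie in $\bW$. Apply Lemma~\ref{lem:obstruction}.
\end{proof}

\subsection{\texorpdfstring{Bridges of type \ref{B2}}{Bridges of type (B2)}}
We first treat the case where $Q$ is extended Dynkin, $\bv=m\delta$ and $\bw=\varepsilon_k$. Then $\mathbf u=\varepsilon_k$. Write $x,y$ for the arrows of $Q$ and their opposites, $p\in V_k$ and $q\in V_k^*$ for the framing maps, and $\eta\in V_k$ and $\eta^*\in V_k^*$ for the odd coordinates. After absorbing signs, the moment map equation on $\mathbb M$ is
\begin{equation}\label{eq:super-moment}
[x,y]+pq+\eta\eta^*=\lambda.
\end{equation}
We assume $\theta\cdot\delta<0$. For the other sign, exchange $(p,\eta)$ with $(q,\eta^*)$. The \emph{charge} is the grading in which $\eta$ and $\eta^*$ have degrees $1$ and $-1$.

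The fields
\[
\Theta=q\eta,\qquad\Theta^*=\eta^*p
\]
are $G$-invariant and have no double contraction with any current, so they are cocycles. They are nonzero in $\bW$, since $\Theta_{(1)}\Theta^*=\pm m\vac$. By \eqref{eq:Cartan}, the current $J^{\on{id}}$ is also a cocycle. Let $\Lambda$ be the multiple of it whose symbol is $\lambda\cdot\delta$. We use the same letters for the corresponding sections of $\mc D$ and $\mc J_{\tX}$; they have conical degree two.

The divisor $D=\{\lambda\cdot\delta=0\}\subset\tX$ is smooth, and connected because it contracts into $X$. The element $\Lambda$ is not a zero divisor in $\mc J_{\tX}$, and $\mc J_{\tX}/\Lambda$ is filtered by locally free $\mc O_D$-modules.

\begin{lemma}\label{lem:divisible}
We have $\Theta=\Lambda\psi_0$ for a global section $\psi_0$ of $\mc J_{\tX}$, and $\partial\psi_0$ is nonzero modulo $\Lambda$.
\end{lemma}
\begin{proof}
A general representation $x$ of $Q$ of dimension $m\delta$ is a direct sum of $m$ representations of dimension $\delta$, and $\on{End}(x)=\C^m$ \cite{Kac}. The corresponding idempotents $e_1,\dots,e_m$ are \'etale-locally regular functions of $x$. They split $V_k$ into lines, and we write $p_a,q_a,\eta_a,\eta_a^*$ for the components. Pairing \eqref{eq:super-moment} with $e_a$ gives
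\[
p_aq_a+\eta_a\eta_a^*=\lambda\cdot\delta.
\]
Multiply by $\eta_a$. On the open set where $x$ is general and all $p_a$ are nonzero, we obtain
\begin{equation}\label{eq:psi0}
\Theta=\sum_aq_a\eta_a=(\lambda\cdot\delta)\sum_a\eta_a/p_a.
\end{equation}

This open set meets $D$. To see this, choose $\lambda$ general with $\lambda\cdot\delta=0$. By \cite[Theorem 3.3]{CB}, each summand of $x$ extends to a solution of $[x,y]=\lambda$. These solutions are simple, since a subrepresentation of dimension $\beta$ has $\lambda\cdot\beta=0$. They are also pairwise nonisomorphic. Their direct sum, with $q=0$ and all $p_a\neq0$, is therefore generated by $p$, and its subrepresentations supported on $Q$ have dimensions in $\Z\delta$. Hence it is stable.

Since $D$ is irreducible, \eqref{eq:psi0} shows that $\Theta$ vanishes in $\mc J_{\tX}/\Lambda$. It also shows that $\psi_0=\sum_a\eta_a/p_a$ on that open set, which gives the last assertion.
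\end{proof}

\begin{lemma}\label{lem:sections-on-D}
The sheaf $\mc J_{\tX}/\Lambda$ has no nonzero global section of negative conical degree. Its global sections of conical degree zero, conformal weight one and charge one are the multiples of $\partial\psi_0$.
\end{lemma}
\begin{proof}
Filter by powers of the ideal generated by the $\lambda_i$ and their derivatives, and then as in \eqref{eq:gr-jets}. The leading term of a nonzero section is a polynomial in variables $\partial^n\lambda_i$ of conical degree two. Its coefficients are sections over $X$ of symmetric powers of $\Omega_X$ tensored with exterior powers of the tautological bundle $V_k\oplus V_k^*$.

Let $\Gamma\subset SL_2$ correspond to $Q$ under the McKay correspondence. For $z\in\C^2\setminus0$, the functions on the orbit $\Gamma z$ form a simple representation of dimension $\delta$ with $[x,y]=0$. Let $P\subset\C^{2m}$ be the set of $m$-tuples of nonzero points in distinct orbits. Its complement has codimension two. Taking the direct sum, with $p=(1,\dots,1)$ and $q=0$, defines a $\C^\times$-equivariant, $S_m$-invariant map $P\to X$. It is quasi-finite, and hence dominant because $\dim X=2m$.

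Pullback to $P$ is therefore injective on the coefficients above. On $P$, the cotangent bundle has a basis of conical degree one. The odd coordinates $\eta_a/p_a$ and $\eta_a^*p_a$ have conical degrees zero and two. Since $\mc O(P)=\mc O(\C^{2m})$, no negative degree occurs. In degree zero, the leading term is an $S_m$-invariant polynomial in the $\partial^n(\eta_a/p_a)$ with constant coefficients. In charge one and conformal weight one, it must be a multiple of $\sum_a\partial(\eta_a/p_a)$. The space in question thus has dimension at most one, and it contains $\partial\psi_0\neq0$.
\end{proof}

\begin{lemma}\label{lem:psi}
There is a unique $t\in\C$ for which the equation
\begin{equation}\label{eq:psi}
\Lambda_{(-1)}\psi+t\hbar\,\partial\psi=\Theta
\end{equation}
has a solution $\psi\in\Gamma(\tX,\mc D)$. The solution is unique, nonzero and odd, with conical degree and conformal weight zero.
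\end{lemma}
\begin{proof}
Modulo $\hbar$, the operator on the left is multiplication by $\Lambda$, which is injective. Hence local solutions modulo $\hbar^n$ are unique modulo $\hbar^n$, and are homogeneous to that order.

Suppose that such solutions $\psi^{(n)}$ exist on an affine open cover. The classes
\[
\rho_n=\hbar^{-n}\bigl(\Theta-\Lambda_{(-1)}\psi^{(n)}-t\hbar\,\partial\psi^{(n)}\bigr)\bmod(\hbar,\Lambda)
\]
do not depend on the choice of $\psi^{(n)}$. They glue to a section of $\mc J_{\tX}/\Lambda$ of conical degree $2-2n$, conformal weight one and charge one. Local solutions modulo $\hbar^{n+1}$ exist exactly when $\rho_n=0$.

By Lemma~\ref{lem:divisible}, $\rho_0=0$. By Lemma~\ref{lem:sections-on-D}, $\rho_1=(t_0-t)\partial\psi_0$ for a constant $t_0$ independent of $t$, so we must take $t=t_0$. For $n\geq2$, the conical degree of $\rho_n$ is negative, and $\rho_n=0$. The local solutions converge and glue by uniqueness. The resulting section reduces to $\psi_0$ modulo $\hbar$.
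\end{proof}

\begin{proposition}\label{prop:B2}
If there is a bridge of type \ref{B2}, then $\bV\to\bD$ is not surjective.
\end{proposition}
\begin{proof}
Write $M=M_1\oplus M_K$, where $M_K$ consists of the arrows in $K$ and the bridge. We have $\mathbf u|_K=\varepsilon_k$. Since $\alpha_{k'}=1$, the group $G'$, the algebra $\mc A$ and the complex $C'$ factor accordingly, and $Y=Y_1\times Y_K$.

A subrepresentation or quotient supported on $K$ of a point of $M_K$ is also a subrepresentation or quotient of the whole representation. Hence $Y^\theta$ is an open subset of $Y_1\times Y_K^{\theta|_K}$.

By Lemma~\ref{lem:center}, the section $\psi$ of Lemma~\ref{lem:psi} gives a section over $Y_K^{\theta|_K}$, and so a nonzero section $\vac\otimes\psi$ of $\mc W$ over $Y^\theta$. By uniqueness in \eqref{eq:psi}, it is a $T$-weight vector of the same weight as $\Theta$. It is odd of conformal weight zero, so it does not lie in $\bW$. The element $\Theta^*\in\bW$ is nonzero and has the opposite $T$-weight. Lemma~\ref{lem:obstruction} completes the proof.
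\end{proof}

\end{document}
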